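\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\go}{{G^{(0)}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mean}{\mathfrak{m}}
\newcommand{\ip}[2]{\bigl( #1 \bigm| #2 \bigr)}
\newcommand{\vtimes}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newlist{thmenum}{enumerate}{1}
\setlist[thmenum,1]{label=\textnormal{(\alph*)}}

\title{Converse Theorems for Nuclearity and Exactness of Groupoid Crossed Products}
\author{Claude}
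\date{Autonomous unpublished manuscript}
\keywords{Groupoid crossed product, nuclearity, exactness, isotropy, amenable equivalence relation, Lie groupoid.}
\subjclass[2020]{46L55, 46L06, 22A22, 37A20}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for a groupoid crossed product, or any quotient of one, to be nuclear. No assumption is made on the isotropy. In particular, $C^*(G)$ is nuclear if and only if the orbit relation of $G$ is amenable and every isotropy group has a nuclear full $C^*$-algebra. For a Lie groupoid, $C^*(G)$ and $C_r^*(G)$ are each nuclear exactly when the orbit relation and the component groups of the isotropy groups are amenable. We also prove the converses of LaLonde's groupoid versions of the theorems of Green and Kirchberg: if full crossed products by $G$ preserve either nuclearity or exactness, then $G$ is measurewise amenable.
\end{abstract}

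\maketitle

\section{Introduction}

For discrete groups, nuclearity and amenability are two forms of one condition. Lance \cite{lance} proved that $C_r^*(\Gamma)$ is nuclear precisely when $\Gamma$ is amenable, and Anantharaman-Delaroche \cite{ad87} found the corresponding statement for crossed products. Only half of this survives for locally compact groups. Green \cite{green} showed that crossed products by amenable groups preserve nuclearity, but by a theorem of Connes \cite{connes} every connected group has a nuclear $C^*$-algebra.

The results on exactness have the same one-sided form. Kirchberg \cite{kirchberg} showed that full crossed products by amenable groups preserve exactness. The free group shows that some hypothesis is needed, but it says nothing about nonamenable groups without free subgroups.

LaLonde \cite{lalonde} extended both theorems to measurewise amenable groupoids. Later work has weakened amenability of the groupoid to an approximation property of the action; see \cite{gao-kranz} and the references there. Necessary conditions for nuclearity have been obtained under hypotheses that exclude Connes' examples. Anantharaman-Delaroche and Renault \cite[Cor.~6.2.14]{adr} treat groupoids with discrete isotropy, Kranz \cite{kranz} treats Fell bundles over \'etale groupoids, and Anantharaman-Delaroche \cite{ad02, ad16} treats inner amenable groupoids, following Lau and Paterson \cite{lau-paterson}. These results do not decide, for instance, which actions of a semisimple Lie group have nuclear crossed products.

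In this paper we remove the hypotheses. Theorem~\ref{thm:main} says that a quotient of $\A \rtimes_\alpha G$ is nuclear if and only if certain quotients of the isotropy crossed products are nuclear and the groupoid permutes their factor representations amenably. It has the following consequences.
\begin{itemize}
\item If the orbit relation of $G$ is amenable, then $\A \rtimes_\alpha G$ is nuclear if and only if all of its isotropy crossed products are (Corollary~\ref{cor:full}).
\item $C^*(G)$ is nuclear if and only if the orbit relation is amenable and all isotropy groups have nuclear full $C^*$-algebras (Corollary~\ref{cor:groupoid}).
\item For Lie groupoids and for actions of Lie groups, nuclearity of the full algebra and nuclearity of the reduced algebra are both equivalent to amenability of the orbit relation and of the component groups of the isotropy groups (Theorem~\ref{thm:lie}).
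\end{itemize}
Thus many nonamenable groupoids have nuclear $C^*$-algebras. Our second main result shows that this never persists for all coefficients. We attach to $G$ a canonical $G$-space $Y$. If $G$ is not measurewise amenable, then $C_0(Y) \rtimes_r G$ is not nuclear, and every von Neumann algebra with separable predual sits with a normal expectation in the commutant of a representation of $C_0(Y) \rtimes G$. The latter algebra is then not exact. It follows that each of LaLonde's two permanence properties characterizes amenability (Theorem~\ref{thm:converse}).

These results have two limits. They reduce the nuclearity problem to groups, and they do not say which locally compact groups have nuclear $C^*$-algebras. We also give no criterion for the exactness of an individual crossed product.

Several of the ideas are borrowed. Restricting a representation to the isotropy and inducing back is the method used for the Effros--Hahn conjecture by Sauvageot, by Gootman and Rosenberg \cite{gr}, and by Renault \cite{renault91}. The construction of an invariant mean from a conditional expectation goes back to Zimmer \cite{zimmer} and Anantharaman-Delaroche \cite{ad79}. The result on exactness rests on the theorem of Gaboriau and Lyons \cite{gl}, as extended by Bowen, Hoff, and Ioana \cite{bhi}. Monod and Ozawa \cite{mo} used the Gaboriau--Lyons theorem in a similar way to characterize amenable groups.

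Section 2 fixes notation for crossed products and defines the isotropy quotients. Section 3 collects what we need about injectivity and equivalence relations, and Section 4 describes the commutant of a representation in terms of the isotropy. Nuclearity is treated in Section 5 and exactness in Section 6.

All locally compact spaces and groupoids are second countable and Hausdorff, and all dynamical systems are separable. Representations are nondegenerate and act on separable Hilbert spaces. We use the Borel selection theorems for sets with countable or $\sigma$-compact sections \cite[Thms.~18.10, 18.18]{kechris} without further comment. Amenability of groupoids is always measurewise; see \cite{kranz26} for its relation to topological amenability.

\section{Groupoid Crossed Products}

We follow the conventions of \cite{lalonde, mw08}. Let $G$ be a locally compact groupoid with Haar system $\{\lambda^u\}_{u \in \go}$, and let $(\A, G, \alpha)$ be a dynamical system with section algebra $A$. We write $G(u)$ for the isotropy group at $u$ and $[u]$ for the orbit of $u$. Fix a Borel map $b$ that assigns to each pair $(u,v)$ of units in the same orbit an arrow $b(u,v)$ from $v$ to $u$.

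For a measure $\mu$ on $\go$, put $\nu = \int \lambda^u \, d\mu(u)$. When $\mu$ is quasi-invariant, $\Delta$ denotes $d\nu/d\nu^{-1}$. Fix a Borel family of probability measures $\lambda_1^u$ equivalent to $\lambda^u$. The \emph{saturation} of a finite measure $m$ on $\go$ is $\int s_*\lambda_1^u \, dm(u)$. It is quasi-invariant, it has the same invariant null sets as $m$, and it is equivalent to $m$ if $m$ is quasi-invariant \cite[\S I.3]{renault80}. In particular, each orbit carries exactly one nonzero quasi-invariant measure class.

Isotropy groups are usually null sets in $G$, so we need a covariance condition with no exceptional set.

\begin{defn}
A \emph{strict pair} $(\pi, U)$ consists of a Borel Hilbert bundle $\{\Hil_u\}_{u \in \go}$, a Borel unitary representation $U$ of $G$ on it, and a Borel field of representations $\pi_u : \A_u \to B(\Hil_u)$ such that
\[
	\Ad U_\gamma \circ \pi_{s(\gamma)} = \pi_{r(\gamma)} \circ \alpha_\gamma \quad \text{for every } \gamma \in G.
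\]
An \emph{invariant field} is a bounded Borel field of operators $S_u \in \pi_u(\A_u)'$ such that $U_\gamma S_{s(\gamma)} = S_{r(\gamma)} U_\gamma$ for every $\gamma \in G$.
\end{defn}

A strict pair and a finite quasi-invariant measure $\mu$ have an \emph{integrated form} $L$. This is the representation of $\A \rtimes_\alpha G$ on $\int^\oplus \Hil_u \, d\mu(u)$ given on $\Gamma_c(G, r^*\A)$ by the absolutely convergent integral
\begin{equation}
\label{eq:integrated}
	\ip{L(f)h}{k} = \int_G \ip{\pi_{r(\gamma)}(f(\gamma)) U_\gamma h(s(\gamma))}{k(r(\gamma))} \Delta(\gamma)^{-1/2} \, d\nu(\gamma).
\end{equation}
Up to equivalence, $L$ depends only on the class of $\mu$. We allow zero fibers, but by restricting $\mu$ to an invariant set we always assume that $\Hil_u \neq 0$ almost everywhere.

\begin{lem}
\label{lem:strict}
Every representation $L$ of $\A \rtimes_\alpha G$ is equivalent to the integrated form of a strict pair. The commutant $L'$ of such an integrated form consists of the operators defined by invariant fields.
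\end{lem}
\begin{proof}
Renault's Disintegration Theorem \cite[Thm.~7.12]{mw08} provides $\pi$, $U$, and $\mu$ for which covariance holds $\nu$-almost everywhere. For $\gamma \in G^u$, consider the representation
\[
	\pi^\gamma = \Ad U_\gamma \circ \pi_{s(\gamma)} \circ \alpha_\gamma^{-1}
\]
of $\A_u$. Let $X_0$ be the set of $u$ such that $\gamma \mapsto \pi^\gamma$ is $\lambda^u$-almost everywhere equal to a single nondegenerate representation $\pi_u'$. The map $\gamma \mapsto \pi^\gamma$ is determined by countably many bounded Borel matrix coefficients. Taking their means and variances with respect to $\lambda_1^u$ shows that $X_0$ and $\pi'$ are Borel. Invariance of the Haar system shows that $X_0$ is invariant and that $\pi'$ is covariant at every arrow over $X_0$. By Fubini's theorem, $X_0$ is conull and $\pi_u' = \pi_u$ almost everywhere. Replacing the fibers outside $X_0$ by zero gives a strict pair.

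Invariant fields commute with $L$ by \eqref{eq:integrated}. Conversely, let $S \in L'$. Both $C_0(\go)$ and $A$ act by multipliers on the crossed product, so $S$ is decomposable and $S_u \in \pi_u(\A_u)'$ almost everywhere. In the identity $\ip{L(f)Sh}{k} = \ip{L(f)h}{S^*k}$, take $f(\gamma) = \varphi(\gamma)a(r(\gamma))$. Let $\varphi$ run through $C_c(G)$, let $a$ run through a countable dense subset of $A$, and let $h$ and $k$ run through a fundamental sequence of bounded sections. We find that $U_\gamma S_{s(\gamma)} = S_{r(\gamma)}U_\gamma$ almost everywhere. The argument of the first paragraph, applied to $\gamma \mapsto U_\gamma S_{s(\gamma)}U_\gamma^*$, replaces $S$ by an invariant field.
\end{proof}

A Borel unitary representation of a locally compact group is continuous. Hence a strict pair gives, for each $u$, a representation
\[
	L_u = \pi_u \rtimes U|_{G(u)}
\]
of the full isotropy crossed product $\A_u \rtimes G(u)$.

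In the other direction, let $\rho = \rho_0 \rtimes V$ be a representation of $\A_u \rtimes G(u)$ on $\K$. For an arrow $\gamma$ over $[u]$, put $\bar\gamma = b(r(\gamma),u)^{-1}\gamma\, b(s(\gamma),u) \in G(u)$. The formulas
\[
	\Hil_v = \K, \qquad \pi_v = \rho_0 \circ \alpha_{b(v,u)}^{-1}, \qquad U_\gamma = V_{\bar\gamma}
\]
define a strict pair over $[u]$, which we extend by zero. Its integrated form with respect to the quasi-invariant class on $[u]$ is the induced representation $\Ind \rho$. Every isotropy representation of this pair over $[u]$ generates the same von Neumann algebra as $\rho$. Moreover, the unitaries $U_{b(v,u)}$ show that the integrated form of an arbitrary strict pair with respect to this measure class is equivalent to $\Ind L_u$.

\begin{lem}
\label{lem:fiber}
For each ideal $J$ of $\A \rtimes_\alpha G$ and each $u \in \go$, there is an ideal $J_u$ of $\A_u \rtimes G(u)$ such that $\Ind \rho$ vanishes on $J$ if and only if $\rho$ vanishes on $J_u$.
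\end{lem}
\begin{proof}
Let $\mu$ be a quasi-invariant probability measure on $[u]$. Let $i_A$ and $i_G$ be the canonical maps of $\A_u$ and $G(u)$ into $M(\A_u \rtimes G(u))$. For $f \in \Gamma_c(G, r^*\A)$ and $\varphi, \psi \in L^2(\mu)$, the strictly convergent integral
\[
	z(f, \varphi, \psi) = \int_G \varphi(s(\gamma)) \overline{\psi(r(\gamma))} \, i_A\bigl(\alpha_{b(r(\gamma),u)}^{-1}(f(\gamma))\bigr) \, i_G(\bar\gamma) \, \Delta(\gamma)^{-1/2} \, d\nu(\gamma)
\]
defines a multiplier. For every $\rho$, extended to multipliers, we have
\[
	\ip{\Ind\rho(f)(\varphi \otimes h)}{\psi \otimes k} = \ip{\rho(z(f, \varphi, \psi))h}{k}.
\]
Taking $\rho$ faithful shows that $z$ extends continuously to all $f \in \A \rtimes_\alpha G$. Let $J_u$ be the ideal generated by the sets $z(f, \varphi, \psi)(\A_u \rtimes G(u))$ with $f \in J$.
\end{proof}

\begin{defn}
If $B = (\A \rtimes_\alpha G)/J$, the \emph{isotropy quotient} of $B$ at $u$ is
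\[
	B(u) = (\A_u \rtimes G(u))/J_u.
\]
\end{defn}

\begin{rem}
\label{rem:fiber}
If $J = 0$, then $B(u) = \A_u \rtimes G(u)$. If $B = C_r^*(G)$, then $C_r^*(G(u))$ is a quotient of $B(u)$. Indeed, every integrated form of the left regular representation on the bundle $\{L^2(G^u, \lambda^u)\}$ factors through $C_r^*(G)$ \cite[\S II.1]{renault80}, and $L^2(G^u, \lambda^u)$ is a multiple of the regular representation of $G(u)$. For reduced algebras of \'etale groupoids, the algebras $B(u)$ were studied by Christensen and Neshveyev \cite{cn}.
\end{rem}

\section{Preliminaries on Injectivity and Orbit Relations}

\subsection{Injective von Neumann Algebras}
By work of Choi, Connes, Effros, and Lance, a separable $C^*$-algebra is nuclear if and only if each of its representations generates an injective von Neumann algebra. Injectivity passes to commutants and to ranges of conditional expectations, which need not be normal. A direct integral of von Neumann algebras is injective if and only if almost all of its fibers are. See \cite[\S 6]{connes} and \cite{bo} for these facts.

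\subsection{Countable Equivalence Relations}
\label{sec:countable}
Every countable Borel equivalence relation $S$ on a standard Borel space $\Omega$ is the orbit relation of a countable group $\Gamma$ \cite{fm}. Suppose that $\Omega$ carries a quasi-invariant measure. For $f \in L^\infty(S)$, $\varphi \in L^\infty(\Omega)$, and $g \in \Gamma$, write
\[
	(\varphi \cdot f)(z, z') = \varphi(z') f(z, z'), \qquad f^g(z, z') = f(z, g^{-1}z').
\]
The relation $S$ is \emph{amenable} if there is a unital positive map $\mean : L^\infty(S) \to L^\infty(\Omega)$ such that
\begin{equation}
\label{eq:mean}
	\mean(\varphi \cdot f) = \varphi \, \mean(f), \qquad \mean(f^g) = \mean(f) \circ g^{-1}.
\end{equation}
By the theorem of Connes, Feldman, and Weiss \cite{cfw}, this holds if and only if $S$ is, off a null set, the orbit relation of a single nonsingular automorphism. It is also equivalent to injectivity of the von Neumann algebra $W^*(S)$ \cite{zimmer, cfw}.

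An \emph{extension} of $S$ is a countable Borel equivalence relation $S'$ on a space $\Omega'$, together with a Borel map $\Omega' \to \Omega$ that takes each $S'$-class bijectively onto an $S$-class. Suppose $\Omega'$ carries a quasi-invariant measure class whose image is that of $\Omega$. If $S$ is amenable, then so is $S'$, because a generator of $S$ lifts to a generator of $S'$.

\subsection{Transversals}
Ramsay \cite{ramsay} proved that there is a Borel subset of $\go$ that meets every orbit in a nonempty countable set. We need a slight refinement.

\begin{lem}
\label{lem:transversal}
There are a Borel set $T \subset \go$, meeting each orbit in a nonempty countable set, and a Borel map $t : \go \to T$ with $t(u) \in [u]$ for all $u$, with the following property. Let $R$ be the restriction of the orbit relation to $T$. If $\mu$ is quasi-invariant for $G$, then $m = t_*\mu$ is quasi-invariant for $R$.
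\end{lem}
\begin{proof}
Start with Ramsay's set $T$ and any Borel map $t$ with $t(u) \in T \cap [u]$. For $y \in T$, the condition
\begin{equation}
\label{eq:cell}
	\lambda^u\bigl(\{\gamma : t(s(\gamma)) = y\}\bigr) > 0
\end{equation}
does not depend on the choice of $u \in [y]$. The Borel set $T_+$ of points satisfying it meets every orbit, since countably many sets of this form cover $G^u$. Replace $T$ by $T_+$, and compose $t$ with a Borel retraction $T \to T_+$ that preserves orbits. Then \eqref{eq:cell} holds for all $y \in T$.

Suppose that $m(D) = 0$. By quasi-invariance, $\lambda^u(s^{-1}(t^{-1}(D))) = 0$ for $\mu$-almost every $u$. For such $u$, \eqref{eq:cell} gives $[u] \cap D = \emptyset$. Hence the $R$-saturation of $D$ is $m$-null.
\end{proof}

We fix $T$, $t$, and $R$ from now on, as well as a countable group $\Gamma$ of Borel automorphisms of $T$ whose orbit relation is $R$. An invariant Borel set $F \subset \go$ equals $t^{-1}(F \cap T)$, so
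\begin{equation}
\label{eq:null}
	\mu(F) = m(F \cap T).
\end{equation}

\begin{defn}
The groupoid $G$ has \emph{amenable orbit relation} if $(R, t_*\mu)$ is amenable for every finite quasi-invariant measure $\mu$.
\end{defn}

Amenability of measured groupoids is invariant under equivalence \cite[Thm.~3.2.16]{adr}, so this is the usual notion and does not depend on $T$. We will use two descriptions of amenability for $G$ itself.

\begin{thm}[{\cite[\S 3.2 and \S 5.3]{adr}}]
\label{thm:adr}
For a quasi-invariant measure $\mu$, the following are equivalent.
\begin{thmenum}
\item The measured groupoid $(G, \lambda, \mu)$ is amenable.
\item Almost every isotropy group is amenable and $(R, t_*\mu)$ is amenable.
\item There are Borel functions $g_n \geq 0$ on $G$, with $\int g_n \, d\lambda^u = 1$ for almost every $u$, such that the functions
\[
	\gamma \mapsto \int_G \bigl| g_n(\gamma^{-1}\eta) - g_n(\eta) \bigr| \, d\lambda^{r(\gamma)}(\eta)
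\]
tend to $0$ in the weak-$*$ topology of $L^\infty(G, \nu)$.
\end{thmenum}
\end{thm}

The groupoid is \emph{measurewise amenable} if these conditions hold for every $\mu$. By using the measures carried by single orbits, we see that this happens exactly when all isotropy groups are amenable and $G$ has amenable orbit relation.

\section{Isotropy Representations}

In this section $L$ is the integrated form of a strict pair $(\pi, U)$ and a measure $\mu$, and $m = t_*\mu$. For $y \in T$, let
\[
	C_y = \bigl( \pi_y(\A_y) \cup U(G(y)) \bigr)'
\]
be the commutant of $L_y$. There is a sequence of Borel sections of the isotropy bundle whose values are dense in each $G(y)$. Hence the $C_y$ form a measurable field, and we can put
\[
	C = \int_T^\oplus C_y \, dm(y).
\]
For $(y', y) \in R$, conjugation by $U_\gamma$ gives an isomorphism $\beta_{y',y} : C_y \to C_{y'}$, where $\gamma$ is any arrow from $y$ to $y'$. This does not depend on $\gamma$, because $U(G(y))$ commutes with $C_y$. We obtain an action of $\Gamma$ on $C$ by
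\[
	\beta_g(c)_y = \beta_{y, g^{-1}y}(c_{g^{-1}y}).
\]
Note that $\beta_g$ is the identity over the set of points fixed by $g$.

\begin{prop}
\label{prop:fixed}
The commutant $L'$ is isomorphic to the fixed point algebra $C^\Gamma$.
\end{prop}
\begin{proof}
An invariant field restricts on $T$ to an element of $C^\Gamma$. By Lemma~\ref{lem:strict} and \eqref{eq:null}, this defines an injective $*$-homomorphism $L' \to C^\Gamma$. Since $\Gamma$ is countable, any $c \in C^\Gamma$ has a bounded Borel representative with $\beta_{y',y}(c_y) = c_{y'}$ for all $(y',y) \in R$. Then $S_u = \Ad U_{b(u, t(u))}(c_{t(u)})$ is an invariant field that restricts to $c$.
\end{proof}

Write the center of $C$ as $L^\infty(\Omega)$ for a standard probability space $\Omega$. The action of $\Gamma$ on the center comes from a nonsingular action on $\Omega$, with $\beta_g(\varphi) = \varphi \circ g^{-1}$. The inclusion $L^\infty(T, m) \subset L^\infty(\Omega)$ comes from an equivariant map $q : \Omega \to T$. After discarding a null set, we have
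\begin{equation}
\label{eq:classbij}
	gz = hz \iff g\,q(z) = h\,q(z) \qquad (z \in \Omega, \; g, h \in \Gamma),
\end{equation}
since $\beta_{h^{-1}g}$ is trivial over the fixed points of $h^{-1}g$ in $T$. For the same reason,
\begin{equation}
\label{eq:local}
	\text{if } g = h \text{ on } D \subset \Omega, \text{ then } \beta_g = \beta_h \text{ on } C1_D.
\end{equation}

\begin{defn}
The \emph{central relation} $R_L$ is the orbit relation of $\Gamma$ on $\Omega$.
\end{defn}

The points of $\Omega$ over $y$ index the factor representations in the central decomposition of $L_y$, and $R_L$ records how $G$ moves them. By \eqref{eq:classbij}, $R_L$ is an extension of $R$. It is therefore amenable whenever $(R, m)$ is. If almost every $L_y$ is a factor representation, then $R_L = R$.

We next attach a second representation to $L$. The space $\ell^2(T \cap [u])$ depends only on the orbit of $u$. So $(\pi \otimes 1, U \otimes 1)$ is a strict pair on the bundle with fibers $\Hil_u \otimes \ell^2(T \cap [u])$. Let $\tilde L$ be its integrated form with respect to $\mu$. Its isotropy commutants are $C_y \vtimes B(\ell^2(T \cap [y]))$, so it has the same central relation as $L$. The next proposition is a form of the weak containment used in \cite{gr, renault91}. The transversal makes the proof short.

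\begin{prop}
\label{prop:tilde}
The representation $\tilde L$ vanishes on $\ker L$, and
\[
	\tilde L \cong \int_T^\oplus \Ind L_y \, dm(y).
\]
\end{prop}
\begin{proof}
Consider the vectors
\[
	\xi(u) = \sum_{g \in F} h_g(u) \otimes \delta_{g\,t(u)},
\]
where $F \subset \Gamma$ is finite and the $h_g$ lie in the space of $L$. They are dense in the space of $\tilde L$. Choose finite Borel partitions $\mathcal{P}_n$ of $T$, each refining the previous one, that together separate points. For $D \in \mathcal{P}_n$, put
\[
	\xi_D(u) = \sum_{g \in F} 1_D(g\,t(u)) \, h_g(u).
\]
The sum $\sum_{D \in \mathcal{P}_n} 1_D(y) 1_D(y')$ decreases to $\ip{\delta_y}{\delta_{y'}}$. Dominated convergence in \eqref{eq:integrated} therefore gives
\[
	\sum_{D \in \mathcal{P}_n} \ip{L(f)\xi_D}{\xi_D} \longrightarrow \ip{\tilde L(f)\xi}{\xi}
\]
for $f \in \Gamma_c(G, r^*\A)$. Similarly $\sum_D \|\xi_D\|^2 \to \|\xi\|^2$. The functionals on the left are thus uniformly bounded, and the convergence holds for all $f \in \A \rtimes_\alpha G$. This proves the first claim.

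For the second, let $X' = \{(u, y) : y \in T \cap [u]\}$, and let $\mu'$ be the measure on $X'$ obtained by integrating counting measure in $y$ against $\mu$. Then $\tilde L$ acts on the square-integrable sections $\xi(u, y) \in \Hil_u$ by the same formula as $L$, with $y$ as a parameter. By Lemma~\ref{lem:transversal} and \eqref{eq:null}, a subset of $T$ is $m$-null exactly when its preimage under $(u,y) \mapsto y$ is $\mu'$-null. So we can disintegrate
\[
	\mu' = \int_T \mu_y \times \delta_y \, dm(y),
\]
where $\mu_y$ is a nonzero $\sigma$-finite measure on $[y]$. Put $\nu_y = \int \lambda^u \, d\mu_y(u)$. Let $\Phi \geq 0$ be a Borel function on $G \times T$. Applying the identity $\nu = \Delta \nu^{-1}$ to the function $\gamma \mapsto \sum_{y \in T \cap [r(\gamma)]} \Phi(\gamma, y)$ yields
\[
	\iint \Phi(\gamma, y) \, d\nu_y(\gamma) \, dm(y) = \iint \Phi(\gamma, y) \Delta(\gamma) \, d\nu_y^{-1}(\gamma) \, dm(y).
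\]
By uniqueness of disintegration, almost every $\mu_y$ is quasi-invariant with modular function $\Delta$. Hence $\tilde L$ is the direct integral of the integrated forms of $(\pi, U)$ with respect to the $\mu_y$. We saw in Section 2 that these are equivalent to the $\Ind L_y$.
\end{proof}

\section{Nuclearity}

We can now state the first main theorem. It applies to the full crossed product, to the reduced one, and to every other quotient.

\begin{thm}
\label{thm:main}
Let $(\A, G, \alpha)$ be a separable groupoid dynamical system, and let $B$ be a quotient of $\A \rtimes_\alpha G$. Then $B$ is nuclear if and only if both of the following hold:
\begin{thmenum}
\item the isotropy quotient $B(u)$ is nuclear for every $u \in \go$;
\item the central relation $R_L$ is amenable for every representation $L$ of $B$.
\end{thmenum}
\end{thm}

We prove one lemma for each direction, keeping the notation of Section 4.

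\begin{lem}
\label{lem:sufficient}
If $C$ is injective and $R_L$ is amenable, then $L'$ is injective.
\end{lem}
\begin{proof}
Choose an automorphism $\tau$ of $\Omega$ that generates $R_L$. Partition $\Omega$ into Borel sets $\Omega_g$, $g \in \Gamma$, with $\tau = g$ on $\Omega_g$. The sets $g\Omega_g$ also partition $\Omega$, so
\[
	\theta(c) = \sum_{g \in \Gamma} \beta_g(c 1_{\Omega_g})
\]
defines an automorphism of $C$. If $c \in C^\Gamma$, then $\theta(c) = \sum_g c 1_{g\Omega_g} = c$.

Conversely, suppose that $\theta(c) = c$, and let $g \in \Gamma$. Partition $\Omega$ into sets $D_n$, $n \in \mathbb{Z}$, with $g = \tau^n$ on $D_n$. The automorphism $\theta^n$ is given piecewise by the same elements of $\Gamma$ as $\tau^n$. Hence \eqref{eq:local} shows that $\beta_g = \theta^n$ on $C1_{D_n}$, and
\[
	\beta_g(c) = \sum_n \theta^n(c 1_{D_n}) = \sum_n c 1_{gD_n} = c.
\]
Thus $C^\Gamma = C^\theta$. A point-ultraweak cluster point of the averages $\frac1n \sum_{k < n} \theta^k$ is a conditional expectation of $C$ onto $C^\theta$. So $C^\Gamma$ is injective, and Proposition~\ref{prop:fixed} finishes the proof.
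\end{proof}

\begin{lem}
\label{lem:necessary}
If $\tilde L'$ is injective, then $C$ is injective and $R_L$ is amenable.
\end{lem}
\begin{proof}
Let
\[
	\tilde C = \int_T^\oplus C_y \vtimes B(\ell^2(T \cap [y])) \, dm(y),
\]
with $\Gamma$ acting through $\beta_{y',y} \otimes \mathrm{id}$. By Proposition~\ref{prop:fixed} applied to $\tilde L$, the algebra $M = \tilde C^\Gamma$ is injective. Choose a conditional expectation $E : \tilde C \to M$.

For $g \in \Gamma$, let $p_g \in \tilde C$ be the projection whose value at $y$ has range $\Hil_y \otimes \delta_{gy}$. These projections commute, their supremum is $1$, and $p_g p_h$ is supported over $\{y : gy = hy\}$. Let $v_g \in M$ be the unitary that sends $\xi \otimes \delta_{y'}$ to $\xi \otimes \delta_{gy'}$ in each fiber, so that $v_g p_h v_g^* = p_{gh}$.

Define unital $*$-homomorphisms $j : C \to \tilde C$ and $\kappa : L^\infty(R_L) \to \tilde C$ by
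\[
	j(c) p_g = \bigl( \beta_g^{-1}(c) \otimes 1 \bigr) p_g, \qquad \kappa(f) p_g = (f_g \otimes 1) p_g,
\]
where $f_g \in L^\infty(\Omega)$ is the function $z \mapsto f(z, gz)$. The definition of $\kappa$ is consistent by \eqref{eq:classbij}. The value of $j(c)$ at $y$ is the diagonal matrix with entries $\beta_{y,y'}(c_{y'})$, so $j(C) \subset M$. The values of $\kappa(f)$ are diagonal matrices with central entries, so $\kappa(f)$ commutes with $j(C)$. Multiplying by the projections $p_h$ shows that
\begin{equation}
\label{eq:kappa}
	\kappa(\varphi \cdot f) = j(\varphi)\kappa(f), \qquad \kappa(f^g) = v_g \kappa(f) v_g^*
\end{equation}
for $\varphi \in L^\infty(\Omega)$ and $g \in \Gamma$.

Let $\varepsilon : M \to C$ take $x$ to the field whose value at $y$ is the $(y,y)$ entry of $x_y$. This map is unital and completely positive, and $\varepsilon \circ j = \mathrm{id}$. Hence $C$ is injective, and $\varepsilon(j(c) x j(c')) = c \, \varepsilon(x) c'$ for $c, c' \in C$. The $(y,y)$ entry of $(v_g x v_g^*)_y$ is the $(g^{-1}y, g^{-1}y)$ entry of $x_y$. Since $x$ is fixed by $\Gamma$, this gives
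\begin{equation}
\label{eq:epsilon}
	\varepsilon(v_g x v_g^*) = \beta_g(\varepsilon(x)).
\end{equation}

Now put $\mean = \varepsilon \circ E \circ \kappa$. Since $E$ is an $M$-bimodule map, $E(\kappa(f))$ commutes with $j(C)$. Therefore $\mean(f)$ lies in the center $L^\infty(\Omega)$. Equations \eqref{eq:kappa} and \eqref{eq:epsilon} show that $\mean$ satisfies \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $B = (\A \rtimes_\alpha G)/J$. If $L$ is a representation of $B$, then so is $\tilde L$, by Proposition~\ref{prop:tilde}.

Suppose that $B$ is nuclear. Then $\tilde L'$ is injective, so Lemma~\ref{lem:necessary} gives (b). Let $\rho$ be a representation of $B(u)$. Then $L = \Ind \rho$ is a representation of $B$. For this $L$, the algebra $C$ is a countable direct product of copies of the commutant of $\rho$. It is injective by Lemma~\ref{lem:necessary}, and (a) follows.

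Now assume (a) and (b), and let $L$ be a representation of $B$. The ideal $J$ is separable and $\tilde L$ vanishes on it. By Proposition~\ref{prop:tilde}, $\Ind L_y$ vanishes on $J$ for almost every $y$. For these $y$, $L_y$ is a representation of $B(y)$, so $C_y$ is injective. Hence $C$ is injective, and Lemma~\ref{lem:sufficient} shows that $L'$ is injective. Since $L$ was arbitrary, $B$ is nuclear.
\end{proof}

\begin{cor}
\label{cor:full}
If $\A \rtimes_\alpha G$ is nuclear, then $\A_u \rtimes G(u)$ is nuclear for every $u \in \go$. The converse holds when $G$ has amenable orbit relation.
\end{cor}
\begin{proof}
Here $B(u) = \A_u \rtimes G(u)$, and each $R_L$ is an extension of $R$.
\end{proof}

Together with Green's theorem, this recovers the nuclearity theorem of \cite{lalonde}. Without coefficients, the condition on the orbit relation is also necessary.

\begin{cor}
\label{cor:groupoid}
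The algebra $C^*(G)$ is nuclear if and only if $G$ has amenable orbit relation and $C^*(G(u))$ is nuclear for every $u \in \go$.
\end{cor}
\begin{proof}
Given $\mu$, let $L$ be the integrated form of the trivial one-dimensional representation of $G$. Then $R_L = (R, t_*\mu)$. Now apply Theorem~\ref{thm:main} and Corollary~\ref{cor:full}.
\end{proof}

The trivial representation is not available for the reduced algebra, but a substitute often is. Call a representation of a group \emph{tempered} if it is weakly contained in the regular representation.

\begin{prop}
\label{prop:reduced}
Suppose that $C_r^*(G)$ is nuclear.
\begin{thmenum}
\item The algebra $C_r^*(G(u))$ is nuclear for every $u \in \go$.
\item Suppose also that $G$ has a Borel unitary representation whose restriction to each isotropy group is a nonzero tempered factor representation. Then $G$ has amenable orbit relation.
\end{thmenum}
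\end{prop}
\begin{proof}
Part (a) follows from Theorem~\ref{thm:main} and Remark~\ref{rem:fiber}. For (b), let $L$ be the integrated form of the given representation with respect to a quasi-invariant measure $\mu$. By Remark~\ref{rem:fiber}, each $\Ind L_y$ factors through $C_r^*(G)$. By Proposition~\ref{prop:tilde}, so does $\tilde L$. Its central relation is $(R, t_*\mu)$, which is amenable by Theorem~\ref{thm:main}.
\end{proof}

A locally compact group $H$ is \emph{inner amenable} if $L^\infty(H)$ has a conjugation-invariant mean. Discrete groups and amenable groups have this property. Lau and Paterson \cite{lau-paterson} showed that an inner amenable group with nuclear reduced $C^*$-algebra is amenable.

\begin{cor}
\label{cor:inner}
The groupoid $G$ is measurewise amenable if and only if $C_r^*(G)$ is nuclear and every isotropy group is inner amenable.
\end{cor}
\begin{proof}
The conditions are necessary by Corollary~\ref{cor:groupoid}. If they hold, then the isotropy groups are amenable by Proposition~\ref{prop:reduced}(a). Hence Proposition~\ref{prop:reduced}(b) applies to the trivial representation, and Theorem~\ref{thm:adr} finishes the proof.
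\end{proof}

The corresponding result in \cite{ad16} assumes inner amenability of the whole groupoid. That condition can fail even when the isotropy is discrete \cite{buss-kranz}.

Our last application concerns isotropy groups that may be far from inner amenable. We write $H^0$ for the identity component of a Lie group $H$.

\begin{thm}
\label{thm:lie}
Let $G$ be a Lie groupoid, or the transformation groupoid of a continuous action of a Lie group on a locally compact space. The following are equivalent.
\begin{thmenum}
\item $C^*(G)$ is nuclear.
\item $C_r^*(G)$ is nuclear.
\item $G$ has amenable orbit relation, and $G(u)/G(u)^0$ is amenable for every $u \in \go$.
\end{thmenum}
\end{thm}
\begin{proof}
If $H/H^0$ is amenable, then $C^*(H)$ is nuclear by the theorems of Connes \cite{connes} and Green \cite[Prop.~14]{green}. So (c) implies (a) by Corollary~\ref{cor:groupoid}. Since nuclearity passes to quotients, (a) implies (b).

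To prove that (b) implies (c), we construct a representation of $G$ to which Proposition~\ref{prop:reduced}(b) applies. The isotropy Lie algebras $\mathfrak{g}_u$ form a closed subset of a vector bundle over $\go$, on which the bracket and the adjoint action of $G$ are continuous. Let $\mathfrak{s}_u$ be the quotient of $\mathfrak{g}_u$ by its radical. The radical is the orthogonal complement of $[\mathfrak{g}_u, \mathfrak{g}_u]$ for the Killing form. So we can choose Borel bases of the $\mathfrak{s}_u$, and the structure constants are Borel functions of $u$.

There are countably many real semisimple Lie algebras $\mathfrak{s}$ up to isomorphism. The structure constants of each form a single orbit of a general linear group, and the orbit map has a Borel section. Hence $\go$ is a countable disjoint union of invariant Borel sets $X_{\mathfrak{s}}$, with Borel isomorphisms $\mathfrak{s}_u \cong \mathfrak{s}$ for $u \in X_{\mathfrak{s}}$. The adjoint action becomes a Borel homomorphism
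\[
	c : G|_{X_{\mathfrak{s}}} \to \Aut(\mathfrak{s}).
\]
Let $\sigma$ be the unitary representation of $\Aut(\mathfrak{s})$ on the Hilbert space $\K$ of half-densities on the variety of minimal parabolic subalgebras of $\mathfrak{s}$. Its restriction to $\Int(\mathfrak{s})$ is unitarily induced from the trivial representation of a minimal parabolic subgroup. This restriction is irreducible by Kostant's theorem on the spherical unitary principal series \cite{kostant}. Put $U = \sigma \circ c$ over each $X_{\mathfrak{s}}$.

Fix $u$ and let $H = G(u)$. The homomorphism $c$ maps $H^0$ onto $\Int(\mathfrak{s})$ with solvable kernel. So $U|_{H^0}$ is irreducible. It is also induced from an amenable subgroup, and is therefore tempered. It follows that
\[
	U|_H \otimes \lambda_{H/H^0} \cong \Ind_{H^0}^H (U|_{H^0})
\]
is tempered, where $\lambda_{H/H^0}$ is the regular representation of the discrete group $H/H^0$. In this representation $H^0$ generates $B(\K) \otimes 1$, so $H$ generates $B(\K) \vtimes \lambda_{H/H^0}(H)''$.

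Assume (b). By Proposition~\ref{prop:reduced}(a), this von Neumann algebra is injective, so $H/H^0$ is amenable. Then $\lambda_{H/H^0}$ weakly contains the trivial representation, and $U|_H$ is itself tempered. It is also irreducible, so Proposition~\ref{prop:reduced}(b) shows that $G$ has amenable orbit relation.
\end{proof}

\section{Exactness}

The previous section produces many nonamenable groupoids with nuclear $C^*$-algebras. We now show that a single commutative coefficient algebra always detects nonamenability, and that it does so even through exactness.

Let $Y$ be the set of pairs $(u, \omega)$, where $u \in \go$ and $\omega$ is a Radon measure on $G$ with $0 \leq \omega \leq \lambda^u$. We give the measures the vague topology. Continuity of the Haar system shows that $Y$ is closed in the space of all pairs, and that the part of $Y$ over a compact set of units is compact. Thus $Y$ is locally compact and second countable. The groupoid acts by
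\[
	\gamma \cdot (s(\gamma), \omega) = (r(\gamma), \gamma\omega).
\]
To see that this action is continuous, let $\varphi, \chi \in C_c(G)$. Extend $(\gamma, \eta) \mapsto \chi(\gamma)\varphi(\gamma\eta)$ from $G^{(2)}$ to a function $F \in C_c(G \times G)$. Then $\int F(\gamma, \eta) \, d\omega(\eta)$ is jointly continuous in $\gamma$ and $\omega$.

The full and reduced crossed products of $C_0(Y)$ are the $C^*$-algebras of the transformation groupoid $G \ltimes Y$. This groupoid inherits a Haar system from $G$, so the preceding sections apply to it.

\begin{thm}
\label{thm:wild}
Suppose that $G$ is not measurewise amenable.
\begin{thmenum}
\item The algebra $C_r^*(G \ltimes Y)$ is not nuclear.
\item For every von Neumann algebra $P$ with separable predual, there is a representation $L$ of $C^*(G \ltimes Y)$ such that $P$ is isomorphic to the range of a normal conditional expectation on $L'$.
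\item The algebra $C^*(G \ltimes Y)$ is not exact.
\end{thmenum}
\end{thm}

The proof uses three lemmas. The first is a groupoid version of Varadarajan's compact model \cite{varadarajan}. It allows us to work with Borel actions.

\begin{lem}
\label{lem:model}
Every standard Borel $G$-space is isomorphic to an invariant Borel subset of $Y$.
\end{lem}
\begin{proof}
Let $p : Z \to \go$ be the anchor map, and choose a Borel injection $\phi : Z \to [0,1]$. Let $\omega_z$ be the measure with density $\eta \mapsto \phi(\eta^{-1}z)$ with respect to $\lambda^{p(z)}$. The map $z \mapsto (p(z), \omega_z)$ is Borel and equivariant. If $z$ and $z'$ have the same image, then $\phi(\eta^{-1}z) = \phi(\eta^{-1}z')$ for at least one $\eta$, so $z = z'$. An injective Borel map between standard Borel spaces is an isomorphism onto a Borel set.
\end{proof}

The second lemma moves any nonamenability of the isotropy into the orbit relation.

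\begin{lem}
\label{lem:free}
If $G$ is not measurewise amenable, then there are an invariant Borel set $Z \subset Y$ on which $G$ acts freely and a quasi-invariant probability measure $\mu_Z$ on $Z$ such that $(G \ltimes Y, \mu_Z)$ is not amenable.
\end{lem}
\begin{proof}
Choose a quasi-invariant probability measure $\mu$ for which $G$ is not amenable. Let $Z$ be the space of pairs $(u, \xi)$, where $\xi$ is a nonempty locally finite subset of $G^u \times [0, \infty)$ whose points have distinct second coordinates. Identifying $\xi$ with its counting measure makes $Z$ a standard Borel space, and $G$ acts by translating the first coordinates. If $\gamma\xi = \xi$ and $(\eta, a) \in \xi$, then $\gamma\eta = \eta$. So the action is free. By Lemma~\ref{lem:model}, we may regard $Z$ as a subset of $Y$.

Let $\mathbb{P}_u$ be the law of the Poisson process whose intensity is the product of $\lambda^u$ and Lebesgue measure. It is a probability measure on the fiber of $Z$ over $u$, and it is a Borel function of $u$. Invariance of the Haar system gives $\gamma \mathbb{P}_{s(\gamma)} = \mathbb{P}_{r(\gamma)}$. Put $\mu_Z = \int \mathbb{P}_u \, d\mu(u)$.

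Write the arrows of $G \ltimes Z$ as pairs $(z, \gamma)$, with range $z$ and source $\gamma^{-1}z$. The measure that $\mu_Z$ induces on arrows is $\int \mathbb{P}_{r(\gamma)} \times \delta_\gamma \, d\nu(\gamma)$. Inversion replaces $\nu$ by $\nu^{-1}$ in this formula, so $\mu_Z$ is quasi-invariant.

Suppose that functions $g_n(z, \eta)$ satisfied Theorem~\ref{thm:adr}(c) for $\mu_Z$. Put $\bar g_n(\eta) = \int g_n(z, \eta) \, d\mathbb{P}_{r(\eta)}(z)$. Then $\int \bar g_n \, d\lambda^u = 1$ almost everywhere, and
\begin{multline*}
	\int \bigl| \bar g_n(\gamma^{-1}\eta) - \bar g_n(\eta) \bigr| \, d\lambda^{r(\gamma)}(\eta) \\
	\leq \iint \bigl| g_n(\gamma^{-1}z, \gamma^{-1}\eta) - g_n(z, \eta) \bigr| \, d\lambda^{r(\gamma)}(\eta) \, d\mathbb{P}_{r(\gamma)}(z).
\end{multline*}
So the $\bar g_n$ would satisfy the same condition for $\mu$, which is impossible.
\end{proof}

The third lemma produces a free group. Let $S$ be an ergodic nonamenable countable equivalence relation that preserves a probability measure. Its \emph{Bernoulli extension} is defined on the pairs $(w, \phi)$, where $\phi$ maps the class of $w$ to $[0,1]$ and its values are independent and uniformly distributed. The point $(w, \phi)$ is equivalent to $(w', \phi)$ whenever $w$ is equivalent to $w'$. Bowen, Hoff, and Ioana \cite[Thm.~A]{bhi} proved that, off a null set, this relation contains the orbits of a free measure-preserving action of $\F_2$.

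\begin{lem}
\label{lem:bhi}
Let $S$ be a nonamenable countable equivalence relation on a standard probability space $\Omega$ with quasi-invariant measure. After removing an invariant null set from $\Omega$, there are an extension $S'$ on a space $\Omega'$, a Borel set $D \subset \Omega'$, and a free Borel action of $\F_2$ on $D$ that preserves a probability measure and has each orbit inside an $S'$-class.
\end{lem}
\begin{proof}
Remove an invariant null set so that the Radon--Nikodym cocycle of $S$ is a cocycle everywhere. Let $S_1$ be the Maharam extension of $S$ to $\Omega \times \mathbb{R}$, that is, the skew product by the logarithm of this cocycle. It preserves a $\sigma$-finite measure that is finite on each set $\Omega \times [-n, n]$.

The algebra $W^*(S_1)$ is the crossed product of $W^*(S)$ by a modular group. By Takesaki duality, it is not injective. Hence its corner over $D_1 = \Omega \times [-n,n]$ is not injective for some $n$. By passing to a component of the ergodic decomposition, we find an invariant probability measure on $D_1$ for which $S_1|_{D_1}$ is ergodic and nonamenable.

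Let $\Omega'$ consist of the pairs $(w, \phi)$ with $w \in \Omega \times \mathbb{R}$ and $\phi : [w]_{S_1} \cap D_1 \to [0,1]$. Declare $(w, \phi)$ equivalent to $(w', \phi)$ when $(w, w') \in S_1$. This is an extension $S'$ of $S$, and its restriction over $D_1$ is the Bernoulli extension of $S_1|_{D_1}$. Now apply the theorem of Bowen, Hoff, and Ioana.
\end{proof}

The invariant measure in this lemma may project to a measure on $\Omega$ that is singular to the original one. This does no harm, because the full crossed product has representations over every quasi-invariant measure.

\begin{proof}[Proof of Theorem \ref{thm:wild}]
Take $Z$ and $\mu_Z$ from Lemma~\ref{lem:free}. Apply Lemma~\ref{lem:transversal} to $G \ltimes Y$ and restrict to $Z$. This gives a transversal $T_Z \subset Z$, a map $t_Z : Z \to T_Z$, and a countable relation $R_Z$. The isotropy over $Z$ is trivial, so Theorem~\ref{thm:adr} shows that $R_Z$ is not amenable with respect to $(t_Z)_*\mu_Z$.

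(a) Let $L$ be the integrated form of the regular representation of $G \ltimes Y$ with respect to $\mu_Z$. It factors through the reduced algebra. Its isotropy representations over $Z$ generate only the scalars, so $R_L = R_Z$. Theorem~\ref{thm:main} shows that $C_r^*(G \ltimes Y)$ is not nuclear.

(b) Apply Lemma~\ref{lem:bhi} to $R_Z$, and remove the corresponding invariant null set from $Z$. We get an extension $q' : \Omega' \to T_Z$ with relation $S'$, and a free action of $\F_2$ on a set $D \subset \Omega'$ with invariant probability measure $m_D$. Put
\[
	Z' = \{ (z, w) \in Z \times \Omega' : t_Z(z) = q'(w) \}.
\]
This is a standard Borel $G$-space under $\gamma \cdot (z, w) = (\gamma z, w')$, where $w'$ is the unique point in the class of $w$ that lies over $t_Z(\gamma z)$. Two points of $Z'$ are in the same orbit if and only if their second coordinates are $S'$-equivalent. Every class occurs: send $w$ to $\iota(w) = (q'(w), w')$, where $w'$ is the point in the class of $w$ over $t_Z(q'(w))$. We identify the orbits in $Z'$ with the $S'$-classes in this way.

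By Lemma~\ref{lem:model}, we may regard $Z'$ as a subset of $Y$. Let $\mu'$ be the saturation of $\iota_* m_D$. An invariant Borel set is then $\mu'$-null exactly when the corresponding subset of $D$ is $m_D$-null.

Represent $P$ faithfully and normally on a separable Hilbert space $\K$, with infinite multiplicity. Then $P'$ is properly infinite, so it is singly generated \cite{wogen}, and hence it is generated by two unitaries. So there is a unitary representation $\rho$ of $\F_2$ on $\K$ with $\rho(\F_2)' = P$. For each $S'$-class $O$, the set $O \cap D$ is a free $\F_2$-set. Let $\Hil_O$ be the Hilbert space of functions $\xi : O \cap D \to \K$ such that
\[
	\xi(gw) = \rho(g)\xi(w) \quad (g \in \F_2), \qquad \sum_{w \in \F_2 \backslash (O \cap D)} \|\xi(w)\|^2 < \infty.
\]
For $w \in O \cap D$, define an isometry $V_w : \K \to \Hil_O$ by $(V_w k)(gw) = \rho(g)k$, with $V_w k = 0$ off $\F_2 w$. Then $V_{gw} = V_w \rho(g)^*$.

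Assign the space $\Hil_O$ to each point of the orbit corresponding to $O$, and the zero space to points outside $Z'$. Choosing Borel enumerations of the sets $O \cap D$ and using the vectors $V_w k$ makes this a Borel Hilbert bundle. Letting every arrow act as the identity gives a Borel unitary representation of $G \ltimes Y$. Let $L$ be its integrated form with respect to $\mu'$. By Lemma~\ref{lem:strict}, $L'$ consists of the bounded Borel families $S_O \in B(\Hil_O)$, where two families are identified if they agree on the class $O(w)$ of $m_D$-almost every $w$.

For $a \in P$, the formula $(j(a)_O \xi)(w) = a\,\xi(w)$ defines such a family, because $a$ commutes with $\rho$. This gives a normal unital $*$-homomorphism $j : P \to L'$. In the other direction, put
\[
	\varepsilon(S) = \int_D V_w^* S_{O(w)} V_w \, dm_D(w).
\]
The integrand at $gw$ is the conjugate by $\rho(g)$ of the integrand at $w$. Since $m_D$ is invariant, $\varepsilon(S)$ commutes with $\rho(\F_2)$, so it lies in $P$. The map $\varepsilon$ is unital and completely positive, and $\varepsilon \circ j = \mathrm{id}$. A bounded increasing sequence in $L'$ converges fiberwise to its supremum off an invariant null set. Since $L'$ has separable predual, the monotone convergence theorem shows that $\varepsilon$ is normal. Therefore $j \circ \varepsilon$ is a normal conditional expectation onto $j(P) \cong P$.

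(c) We use Kirchberg's notion of weak exactness and three facts about it; see \cite[Ch.~14]{bo} and \cite{ozawa}. A von Neumann algebra with a weakly dense exact $C^*$-subalgebra is weakly exact. Weak exactness passes to corners and to ranges of normal conditional expectations. A discrete group is exact if its von Neumann algebra is weakly exact.

Let $P$ be the von Neumann algebra of a finitely generated nonexact group \cite{osajda}, and choose $L$ as in (b). Suppose that $C^*(G \ltimes Y)$ is exact. Then its image $B$ under $L$ is exact \cite{kirchberg}. The algebra $(B'')^{\mathrm{op}} \vtimes B(\ell^2)$ contains the tensor product of $B^{\mathrm{op}}$ and the compact operators as a weakly dense subalgebra, so it is weakly exact. The commutant $L'$ is isomorphic to a corner of this algebra. Hence $L'$ and $P$ are weakly exact, which is a contradiction.
\end{proof}

This gives the converses of both permanence theorems of \cite{lalonde}.

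\begin{thm}
\label{thm:converse}
Let $G$ be a second countable locally compact Hausdorff groupoid with a Haar system. The following are equivalent.
\begin{thmenum}
\item $G$ is measurewise amenable.
\item $\A \rtimes_\alpha G$ is nuclear for every separable system with $A$ nuclear.
\item $\A \rtimes_{\alpha, r} G$ is nuclear for every separable system with $A$ nuclear.
\item $\A \rtimes_\alpha G$ is exact for every separable system with $A$ exact.
\item $C_0(Y) \rtimes_r G$ is nuclear.
\item $C_0(Y) \rtimes G$ is exact.
\end{thmenum}
\end{thm}
\begin{proof}
LaLonde \cite{lalonde} proved that (a) implies (b) and (d). Since nuclearity passes to quotients, (b) implies (c). Conditions (e) and (f) are special cases of (c) and (d), respectively, and each implies (a) by Theorem~\ref{thm:wild}.
\end{proof}

When $G$ is a group, the space $Y$ is compact, and we obtain the converses of the theorems of Green and Kirchberg.

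\begin{cor}
A second countable locally compact group $H$ is amenable if and only if $C(X) \rtimes H$ is exact for every compact metrizable $H$-space $X$. This holds if and only if $C(X) \rtimes_r H$ is nuclear for every such $X$.
\end{cor}

\end{document}
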